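# Blind quantum computing on the qudit cluster state at optimal overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

Blind quantum computing can be run on the plain cluster state, without deletion measurements, decorations or dummy qudits. The known schemes for $n$ qubits or qudits spend of order $n$ columns of the lattice on every layer of the circuit. We show that, in every dimension, a circuit with $G$ non-Clifford single-qudit diagonal gates and arbitrarily many Clifford gates of any connectivity runs exactly and blindly on $2n+1$ rows and at most $4G+40(n+1)$ measured columns. Up to a constant, no resource state with finitely many settings per site is smaller. We also prove a perimeter law: a gate-by-gate pattern on the cluster state cannot in general execute more gates than a constant times the perimeter of the lattice, up to a logarithm if it is not arranged in layers. Finally, we give a brickwork unit of fixed size that uses only controlled-phase gates in every dimension.

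## I. Introduction

A client with little quantum hardware can have a remote server run a computation without revealing it [1]. The client sends randomly rotated qudits, and the server entangles them into a resource state and measures them as instructed. Every site of the resource has to be prepared, sent and measured, so its size sets the cost of the protocol.

Romanova and Dür [2] extended this approach from qubits to qudits and compared several resource states. The simplest is the open-ended cluster state, a square lattice measured only in rotated $X$ bases. It is also the one with the largest overhead. As in the qubit scheme of Mantri, Demarie and Fitzsimons [3], a unit that acts on $n$ logical qudits has $n+1$ measured columns. Sequential gates therefore cost of order $n$ columns each, and long-range gates cost more because they must be routed. The brickwork unit of Ref. [2] has a fixed size, but it needs an inverse controlled-phase gate. Without that gate, its size grows with the dimension.

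Other work on this lattice also spends linearly many columns per step. Poulsen Nautrup and Briegel [4] describe it as a cellular automaton, and remark that their linear overhead arises because most of the available rotations go unused. Stephen *et al.* [5] drive a related automaton from its boundary, with each elementary rotation available once per period. Kysela *et al.* [6] use cluster segments with some edges missing to apply layers of commuting two-qubit gates between all pairs, at order $n$ columns per layer. Savings have also been obtained in other settings, which change the capabilities of the client or the model of computation [7–9].

Here we reduce the cost on the unmodified lattice to four columns per non-Clifford gate, plus $O(n)$ columns in total. Clifford gates cost nothing further. This saves a factor of order $n$ for sequential circuits. If general Clifford gates separate the non-Clifford ones, it saves a factor of order $n^2$ over compiling unit by unit as in Refs. [2,3]. To our knowledge, the result is new for qubits too. Two lower bounds show in which sense it cannot be improved.

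Section II collects the background. Section III presents the protocol and the lower bounds, and Sec. IV concludes. The proofs are in the appendices.

## II. Theoretical background

### A. Qudits

We label basis states by a ring $R$ with $d$ elements. It is either $\mathbb Z_d$, with $\chi(u)=e^{2\pi iu/d}$, or $\mathbb F_d$ for $d=p^e$, with $\chi(u)=e^{2\pi i\,\mathrm{tr}(u)/p}$. All our results hold in both cases. We use

$$
Z(a)|u\rangle=\chi(au)|u\rangle,\qquad X(a)|u\rangle=|u+a\rangle,\qquad H=\frac1{\sqrt d}\sum_{u,v}\chi(uv)|u\rangle\langle v| ,
$$

together with $CZ^{\lambda}|u,v\rangle=\chi(\lambda uv)|u,v\rangle$, the multiplication gate $M(A)|u\rangle=|Au\rangle$ and the state $|+\rangle=H|0\rangle$. Then $HX(a)H^\dagger=Z(a)$, $HZ(a)H^\dagger=X(-a)$ and $H^2=M(-1)$. If $D$ is diagonal, we call $HDH^\dagger$ *$X$-diagonal*.

For every $\lambda\in R$ there is a phase gate $S_\lambda=\mathrm{diag}(\sigma_\lambda(u))$ with

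$$
\sigma_\lambda(u+v)=\sigma_\lambda(u)\,\sigma_\lambda(v)\,\chi(\lambda uv). \tag{1}
$$

A Clifford gate permutes the Pauli operators $X(x)Z(z)$, up to phases, by an $R$-linear symplectic map on $(x,z)$. Two Clifford gates with the same map differ by a Pauli operator and a phase, which we write as $\simeq$. The diagonal Clifford gates are the products of gates $Z(a)$, $S_\lambda$ and $CZ^\lambda$. They act as $(x,z)\mapsto(x,z+\Lambda x)$ with $\Lambda$ symmetric, while $H$ acts as $(x,z)\mapsto(-z,x)$.

### B. Measurement-based quantum computing

The open-ended cluster state has $N$ rows, $L$ measured columns and one output column without vertical edges. Measuring a site in the $X$ basis rotated by $D^\dagger$ moves its qudit one column to the right and applies $HD$, up to a known Pauli by-product [2,10]. By-products are tracked classically, and later gates $D$ are replaced by $X(x)DX(-x)$ accordingly.

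A *pattern* assigns a diagonal gate $D_{j,t}$ to the site in row $j$ and column $t$. It implements

$$
\prod_t\Big(C\bigotimes_j D_{j,t}\Big),\qquad C=H^{\otimes N}\prod_{j=1}^{N-1}CZ_{j,j+1}, \tag{2}
$$

with later columns to the left.

### C. Blind quantum computing

The client masks each $D_{j,t}$ with a random diagonal gate [1,2]. A $Z$ measurement cannot be masked in this way, so the client cannot carve a circuit out of the lattice. References [2,3] instead use the fact that $C^{N+1}$ mirrors the chain [11], and insert gates at a few sites of each mirror unit.

## III. Blind quantum computing with four columns per gate

Our main result is the following.

**Result 1.** *Let $U$ be a circuit on $n$ qudits made of arbitrary Clifford gates and at most $G$ further gates, each diagonal on a single qudit. For every $m\ge1$, there is a pattern on the open-ended cluster state with*

$$
N=n+m,\qquad L=(2N+2)\big(\lceil G/m\rceil+9\big) \tag{3}
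$$

*that maps $|\psi\rangle|+\rangle^{\otimes m}$ to $U|\psi\rangle|+\rangle^{\otimes m}$ for every $|\psi\rangle$. In particular, $m=n+1$ gives*

$$
N=2n+1,\qquad L\le 4G+40(n+1). \tag{4}
$$

The constants do not depend on $d$. We build the pattern in Secs. III A–III C, hide it in Sec. III D and discuss optimality in Sec. III E.

### A. Sweeps on the open-ended cluster state

A *sweep* on $N$ qudits is a circuit

$$
Q_NB_NQ_{N-1}\cdots Q_1B_1Q_0, \tag{5}
$$

where $B_k$ is any $X$-diagonal gate on qudit $k$ and each $Q_k$ is any diagonal Clifford gate on all $N$ qudits.

In Appendix A we show that there is a Clifford gate $K$, depending only on $N$, with the following property. *If $W$ is a product of $s$ sweeps, then $K^\dagger WK$ is implemented by a pattern with $(s+1)(2N+2)$ measured columns.*

Each $B_k$ occupies one site of the top row. Each site of one checkerboard sublattice acts on the difference of two logical variables. Difference labels of this kind are known from the parity architecture [6,12] and from the synthesis of diagonal Clifford gates on a line [13]. What we add is their timing relative to the top row. Every pair of logical qudits meets between any two consecutive top-row visits to that pair. The bulk can therefore apply an arbitrary diagonal Clifford gate after each top-row gate, without any waiting.

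### B. Hiding Clifford gates

*Every Clifford gate on $N$ qudits is a product of four sweeps.* The reason is that one sweep contains a Fourier transform composed with any triangular linear map, and three triangular factors give every invertible matrix. The details are in Appendix B.

### C. Hiding non-Clifford gates

As is standard [14], we move all Clifford gates to the end of the circuit. This gives

$$
U=U_0\,T_G\cdots T_1,\qquad T_g=J_g^\dagger D_gJ_g, \tag{6}
$$

with Clifford gates $U_0$ and $J_g$. Each $T_g$ is a function of a Pauli operator that may act on all $n$ qudits, and different $T_g$ need not commute.

We split the $T_g$ into $r=\lceil G/m\rceil$ batches of $m$ gates, padding with identities. Each gate of a batch is assigned one of the $m$ ancillas. Let $V_i$ be the Clifford gate in which every ancilla controls its Pauli operator from batch $i$, let $V_0=I$, and let $\mathbf H$ be the Hadamard gate on all data qudits. Appendix C constructs a circuit $Y_i$ on the ancillas with two properties:

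1. If the ancillas are in $|+\rangle^{\otimes m}$, then $V_i^\dagger Y_iV_i$ applies batch $i$ to the data and leaves the ancillas unchanged.
2. The operator $W_i=Y_i\,\mathbf H^{i}\,V_iV_{i-1}^\dagger\,\mathbf H^{-(i-1)}$ is a single sweep.

Since $Y_i$ commutes with $\mathbf H$, the product telescopes:

$$
W_r\cdots W_1=\mathbf H^rV_r\,(V_r^\dagger Y_rV_r)\cdots(V_1^\dagger Y_1V_1).
$$

Now take

$$
W=\big(KU_0V_r^\dagger\mathbf H^{-r}\big)\,W_r\cdots W_1\,K^\dagger .
$$

The two outer factors are Clifford gates, so $W$ is a product of $r+8$ sweeps. On $|\psi\rangle|+\rangle^{\otimes m}$, the operator $K^\dagger WK$ acts as $U$. By Sec. III A, this proves Result 1.

Each $D_g$ appears at exactly one site of the top row. All other sites carry diagonal Clifford gates, which are found by linear algebra over $R$ in polynomial time.

### D. The blind protocol

Let $\mathcal A$ be a finite group of single-qudit diagonal gates that contains the diagonal Clifford gates (up to phase) and the allowed $D_g$, and is closed under conjugation by $X(a)$. Such a group exists whenever the $D_g$ come from a finite set whose entries are roots of unity. This covers the $T$ gates of Ref. [2]. For universal gate sets in composite dimensions, see Ref. [15].

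We state the protocol for classical input and output. The input is written into the circuit, and the output column is measured like the others. The masking is that of Ref. [1].

1. For each site $v$, the client sends $\Theta_v|+\rangle$, with $\Theta_v$ uniform in $\mathcal A$. The server applies $CZ$ along all edges.
2. Column by column, the client draws $r_v\in R$ uniformly and announces $\Delta_v=Z(r_v)D_v'\Theta_v^\dagger$. Here $D'_v$ is the gate of the pattern, adapted to the by-products.
3. The server measures in the $X$ basis rotated by $\Delta_v^\dagger$. The client subtracts $r_v$ from the reported outcome.

With an honest server, $\Theta_v$ cancels and the pattern is executed. Appendix D shows that the view of an arbitrary server depends only on $N$, $L$ and $\mathcal A$. The number, depth and connectivity of the Clifford gates are thus hidden perfectly. The client sends $O(n(n+G))$ qudits.

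### E. Optimality of the overhead

#### 1. Arbitrary resource states

Consider any resource with $\nu$ sites and at most $c$ settings per site, where the settings determine the implemented unitary up to a Pauli operator. Suppose the gate $|u,v,w\rangle\mapsto|u,v,w+uv\rangle$ can be built from Clifford gates and $\tau$ of the allowed diagonal gates. For qubits with the $T$ gate one can take $\tau=7$. Suitable finite gate sets exist in every dimension (Appendix E).

**Result 2.** *If the resource implements all circuits of Result 1 over this gate set, and $G\le2^{n/4}$, then*

$$
\nu\log_d c\ \ge\ \max\Big\{\frac{n^2}{2},\ \frac{nG}{8\tau}-2n\Big\}. \tag{7}
$$

For a fixed dimension and gate set, this is $\nu=\Omega(n(n+G))$, which matches Eq. (4). In the worst case over these circuits, decorations, dummy qudits and deletion measurements can therefore save only a constant factor over the plain cluster state. The proof, in Appendix E, is a counting argument in the spirit of Ref. [16].

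#### 2. The cluster state

Equation (7) does not exclude a smaller cluster state for geometrically local circuits. One might hope to run $\ell$ nearest-neighbor layers on $O(n\ell)$ sites, as on the brickwork state. We show that this fails for gate-by-gate patterns, even when all entangling gates are switched off.

The *rotation array* has $n$ qudits and $\ell$ layers. Odd layers apply an arbitrary diagonal gate to each qudit, and even layers an arbitrary $X$-diagonal gate. We consider patterns of the form (2) on a lattice from which $\mu$ vertical edges may be missing. A pattern simulates the array *gate by gate* if the following conditions hold.

- **(a)** Each gate $g$ controls the bases of a nonempty set of sites $\Gamma_g$, and these sets are disjoint. All other bases are fixed and need not be Clifford.
- **(b)** If $g'$ directly follows $g$ on the same qudit, then $t'-t>|j'-j|$ for all $(j,t)\in\Gamma_g$ and $(j',t')\in\Gamma_{g'}$.
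- **(c)** A fixed input state and a fixed output measurement, both arbitrary, reproduce the $X$-basis statistics of the array on $|+\rangle^{\otimes n}$. This holds to total variation distance $1/3$ for every choice of the gates.

Condition (b) is automatic if each gate controls one site and the array is implemented exactly between fixed encodings (Appendix F). The pattern is *layered* if earlier layers use strictly earlier columns. The schemes of Refs. [2,3] and of Result 1 give layered gate-by-gate patterns.

**Result 3.** *Every layered gate-by-gate pattern satisfies*

$$
n\lfloor \ell/6\rfloor\le 2L+3N+2\mu+4. \tag{8}
$$

*Without the layering assumption, $n\ell=O\big((L+N+\mu+n)\log 2n\big)$.*

On the full lattice, $\mu=0$, the number of gates is thus bounded by the perimeter rather than the area. For deep arrays on $O(n)$ rows, a layered pattern needs $\Omega(1)$ columns per gate, which is the rate of Eq. (4). References [2,3] reach this rate when their layers are completely filled with gates, and Result 1 reaches it for every circuit.

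The proof, in Appendix F, uses that the lattice is also a unitary circuit when read from top to bottom [5,17]. We read it along zigzag lines, which visit the gates of each logical qudit in the wrong order. A unitary circuit that receives its gates in this order correlates only exponentially weakly with the logical output. This follows from a multi-register form of the discrepancy bound for the inner product [18].

#### 3. The qudit brickwork state

By Eq. (8), a layered pattern with $O(n)$ rows and $O(\ell)$ columns must omit a constant fraction of the vertical edges once $\ell$ is large. The brickwork state does so. We can also remove the inverse controlled-phase gate that it needs in Ref. [2].

Take two rows with columns $0,\dots,6$, and put vertical $CZ$ edges in columns $3$ and $6$. *In every dimension, this unit of fourteen qudits implements the controlled-$X$ gate, and the Hadamard gate or any diagonal gate on either logical qudit.* The patterns are given in Appendix G. The units are tiled as in Ref. [1].

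## IV. Conclusion and outlook

The plain qudit cluster state supports perfectly blind computation at four columns per non-Clifford gate, with all Clifford gates included in an additive term of $O(n)$ columns. For circuits specified by their width and non-Clifford count, its size is optimal among resources with finitely many settings per site. For dense nearest-neighbor circuits, the perimeter law shows that the brickwork state keeps an advantage over gate-by-gate cluster patterns.

Result 3 does not cover compilers that let a basis depend on many gates at once, and we do not know whether its logarithm is necessary. We have also not treated verification or noise. Both would be natural next steps, since a single error in our patterns can reach many logical qudits.

## Appendix A: Sweeps on the open-ended cluster state

### 1. Labels of the sites

For $t\in\mathbb Z$, set $Z_{j,t}(a)=C^{-t}Z_j(a)C^t$, with $Z_{0,t}=Z_{N+1,t}=I$. Direct conjugation gives

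$$
Z_{j,-1}(a)=X_j(-a),\qquad Z_{j,1}(a)=X_j(a)Z_{j-1}(-a)Z_{j+1}(-a).
$$

Hence, for all $t$,

$$
Z_{j,t+1}(a)\,Z_{j,t-1}(a)\,Z_{j-1,t}(a)\,Z_{j+1,t}(a)=I. \tag{A1}
$$

Call a site even if $j+t$ is even. In columns $-1$ and $0$, the even sites carry $X_j$ for odd $j$ and $Z_j$ for even $j$. These commute, and by Eq. (A1) they generate the operators of all even sites. We can therefore write $Z_{j,t}(a)=\chi(a\xi_{j,t})$ with commuting $R$-valued observables $\xi_{j,t}$. The operators of the odd sites are conjugates by $C$ of those of the even sites, so they also commute with each other.

Write an even site as $(j,t)=(k-l,k+l)$. We claim that

$$
\xi_{k-l,\,k+l}=(-1)^{k+l}(p_k-p_l), \tag{A2}
$$

with observables satisfying $p_{k+N+1}=p_k$ and $p_0=0$.

The even sites of columns $-1$ and $0$ have $(k,l)=(0,-1),(1,-1),(1,-2),\dots$. These pairs are the edges of the path $0,-1,1,-2,\dots$, which visits each residue modulo $N+1$ once. On these sites, Eq. (A2) therefore defines the $p_k$. Its right side vanishes for $j=0$ and $j=N+1$. It also satisfies the recurrence (A1), because

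$$
(p_k-p_l)+(p_{k+1}-p_{l+1})-(p_{k+1}-p_l)-(p_k-p_{l+1})=0 .
$$

This proves the claim. All $Z_{j,t}$ thus have period $2N+2$ in $t$, so $C^{2N+2}\propto I$.

Next, set $\bar X_k(b)=Z_{1,2k}(-b)$. The operator $\bar X_0(b)=Z_1(-b)$ commutes with every edge of the path except the first. For that edge, $\chi(a(p_0-p_{-1}))=X_1(a)$. So $\bar X_0(b)$ adds $b$ to $p_0-p_{-1}$ and fixes the other edges. Since $0$ is an end of the path, it raises $p_0$ by $b$ relative to all other $p_l$.

Shifting by $2k$ columns shows that, for $1\le k\le N$, the operator $\bar X_k(b)$ adds $b$ to $p_k$ and fixes the other $p_l$. The $\bar X_k$ belong to odd sites and commute. Hence $\bar X_k(b)$ and $\bar Z_k(a)=\chi(ap_k)$ are the Pauli operators of $N$ logical qudits, related to the physical ones by a Clifford gate.

### 2. Scheduling

Number the columns $t=-(N+1),\dots,s(2N+2)+N$. There are $(s+1)(2N+2)$ of them. Up to a phase and a conjugation by $C^{N+1}$, Eq. (2) is the time-ordered product of the gates $C^{-t}D_{j,t}C^t$. We absorb this conjugation and the logical frame into $K$. In the logical frame:

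- The site $(1,2\kappa)$ with $\kappa\equiv k\not\equiv0 \pmod{N+1}$ applies any $X$-diagonal gate to qudit $k$.
- The site $(\kappa-\kappa',\kappa+\kappa')$ with $0<\kappa-\kappa'\le N$ applies any phase function of $p_\kappa-p_{\kappa'}$.

We place $B_k$ of sweep $i=0,\dots,s-1$ at $\kappa=k+i(N+1)$.

By Eq. (1), $\chi(\lambda uv)=\sigma_\lambda(u)\sigma_\lambda(-v)/\sigma_\lambda(u-v)$. Every diagonal Clifford gate is therefore a product of diagonal Clifford factors that each depend on one difference $p_k-p_l$, with $0\le l<k\le N$. Such a factor commutes with all gates of the circuit except $B_k$ and $B_l$.

List the integers congruent to $k$ or $l$ modulo $N+1$ in increasing order. Two neighbors $\kappa'<\kappa$ in this list differ by at most $N$. The site $(\kappa-\kappa',\kappa+\kappa')$ then acts on $p_k-p_l$, and it lies strictly between columns $2\kappa'$ and $2\kappa$. So there is a site for the factor between any two consecutive gates $B_k$ or $B_l$.

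There is also one before the first such gate, in a column $\ge-N$, and one after the last, in a column $\le(s-1)(2N+2)+3N$. Both lie in our range. We move every factor to such a site, multiply factors that share a site, and measure all unused sites in $X$. This implements the $s$ sweeps.

## Appendix B: Clifford gates in four sweeps

A sweep multiplied by a Pauli operator is again a sweep. Indeed, $Z$ factors join a $Q_k$, and $X_k(a)$ can be moved to $B_k$ at the cost of $Z$ factors. It is therefore enough to work up to $\simeq$.

### 1. Fourier transforms

Multiplying $2\times2$ symplectic matrices shows that, for a unit $\lambda$,

$$
HM(\lambda)\simeq S_\lambda\,(HS_{1/\lambda}H^\dagger)\,S_\lambda . \tag{B1}
$$

So $HM(\lambda)$ may take the place of $B_k$ in a sweep.

Let $F_A=H^{\otimes N}M(A)$, whose matrix elements are proportional to $\chi(v^TAu)$. If $A$ is invertible and upper triangular, then $F_A$ is a sweep. At step $k$, apply $HM(A_{kk})$ to qudit $k$, followed by $CZ^{A_{kl}}$ between $k$ and each $l>k$.

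From $M(A)H^{\otimes N}=H^{\otimes N}M(A^{-T})$ we obtain

$$
F_{A_1}F_{A_2}F_{A_3}=F_{-A_1A_2^{-T}A_3}.
$$

Every invertible $A$ is a product of an upper, a lower and an upper triangular matrix [19]. To see this over a field, go through $k=1,\dots,N$. If the $k$-th leading minor vanishes, add a suitable lower row to row $k$. Such a row exists because the current Schur complement is invertible. This yields an upper unitriangular $A'$ for which $A'A$ has invertible leading minors, and hence a lower–upper factorization. Over $\mathbb Z_d$, choose $A'$ modulo each prime divisor of $d$ and combine the choices by the Chinese remainder theorem.

Thus every $F_A$ is a product of three sweeps.

### 2. General Clifford gates

Let a Clifford gate have symplectic matrix $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$. If $\beta$ is invertible, then $\delta\beta^{-1}$ and $\beta^{-1}\alpha$ are symmetric, and

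$$
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\begin{pmatrix}1&0\\ \delta\beta^{-1}&1\end{pmatrix}
\begin{pmatrix}0&\beta\\ -\beta^{-T}&0\end{pmatrix}
\begin{pmatrix}1&0\\ \beta^{-1}\alpha&1\end{pmatrix}.
$$

The gate is then $\simeq QF_AQ'$ with diagonal Clifford gates $Q,Q'$, which takes three sweeps.

In general, multiply the gate on the right by $Q_\Lambda H^{\otimes N}$, where $Q_\Lambda$ is a diagonal Clifford gate with matrix $\Lambda$. This replaces $\beta$ by $-(\alpha+\beta\Lambda)$, and undoing it costs one more sweep. It remains to find a symmetric $\Lambda$ that makes $\alpha+\beta\Lambda$ invertible. By the Chinese remainder theorem, we may again assume that $R$ is a field.

The space $\mathcal L=\{(x,z):\alpha x+\beta z=0\}$ is isotropic, so $z\cdot x'=z'\cdot x$ for any two of its elements. Hence $\Sigma(x,x')=z\cdot x'$ is a well-defined symmetric form on the projection $E$ of $\mathcal L$ to the $x$ coordinates. Choose a symmetric $\Lambda$ such that $\Lambda-\Sigma$ is nondegenerate on $E$. If $(\alpha+\beta\Lambda)x=0$, then $(x,\Lambda x)\in\mathcal L$. So $x\in E$ and $(\Lambda-\Sigma)(x,\cdot)=0$ on $E$, which forces $x=0$.

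## Appendix C: A batch of non-Clifford gates in one sweep

Number the gates of a batch $k=1,\dots,m$. Expand $D_k=\sum_a\hat D_k(a)Z(a)$ and set $P_k(a)=J_k^\dagger Z(a)J_k$, so that $T_k=\sum_a\hat D_k(a)P_k(a)$. Define the Clifford gate

$$
V=\sum_{z\in R^m}P_1(z_1)\cdots P_m(z_m)\otimes|z\rangle\langle z| .
$$

There are $c_{kl}\in R$ with $P_l(-b)P_k(-a)P_l(b)=\chi(c_{kl}ab)P_k(-a)$. With $X_k$ and $Z_l$ acting on the ancillas, it follows that

$$
V^\dagger X_k(a)V=P_k(-a)\,X_k(a)\prod_{l>k}Z_l(c_{kl}a).
$$

The gate $\tilde Q_k=\prod_{l>k}CZ_{kl}^{-c_{kl}}$ on the ancillas cancels the last factor:

$$
V^\dagger\tilde Q_kX_k(a)\tilde Q_k^\dagger V=P_k(-a)X_k(a).
$$

Let $B_k=HD_kH^\dagger=\sum_a\hat D_k(a)X_k(-a)$ act on ancilla $k$. Then

$$
V^\dagger\tilde Q_kB_k\tilde Q_k^\dagger V=\sum_a\hat D_k(a)P_k(a)X_k(-a).
$$

Since $X_k(-a)|+\rangle=|+\rangle$, this operator applies $T_k$ and leaves the ancillas in $|+\rangle^{\otimes m}$. Property 1 therefore holds for

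$$
Y=(\tilde Q_mB_m\tilde Q_m^\dagger)\cdots(\tilde Q_1B_1\tilde Q_1^\dagger).
$$

For property 2, note that $\mathbf H^{i-1}V_iV_{i-1}^\dagger\mathbf H^{-(i-1)}$ is a Clifford gate of the form

$$
\sum_z q(z)\,X(Az)Z(A'z)\otimes|z\rangle\langle z|
$$

for some $n\times m$ matrices $A,A'$. The controlled Pauli operators are Clifford gates, so the phase $q$ is a diagonal Clifford gate on the ancillas.

Now use $\mathbf HX(Az)=Z(Az)\mathbf H$. Multiplying the gate above by $\mathbf H$ from the left gives $Q\mathbf HQ'$ with diagonal Clifford gates $Q,Q'$. Hence $W_i=Y_iQ\mathbf HQ'$. If the data qudits are numbered before the ancillas, Eq. (B1) shows that this has the form (5).

## Appendix D: Blindness

Fix a transcript, consisting of the instructions $\Delta_v$ and the replies of the server. The unnormalized final state of the server for this transcript is obtained by applying a completely positive map to the qudits it received. The map depends only on the transcript and the strategy of the server.

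Given the replies, $D'_v$ depends only on the pattern and on the $r_w$ of earlier sites. For each choice of all $r_v$, exactly one choice of masks produces the transcript, namely $\Theta_v=Z(r_v)D_v'\Delta_v^\dagger$. With $\nu$ sites, the map is therefore applied to

$$
|\mathcal A|^{-\nu}\ \mathbb E_r\bigotimes_v Z(r_v)D'_v\Delta_v^\dagger\,|+\rangle\langle+|\,\Delta_vD_v'^\dagger Z(r_v)^\dagger .
$$

The variable $r_v$ of the last site occurs in one factor only. Averaging over it removes the off-diagonal entries of that factor and leaves $I/d$. Continuing backwards through the sites gives $|\mathcal A|^{-\nu}(I/d)^{\otimes\nu}$, which does not depend on the pattern.

## Appendix E: Counting circuits

There are at most $c^\nu$ settings, so it suffices to count unitaries modulo Pauli operators. The diagonal Clifford gates alone give $d^{n(n+1)/2}$ classes. This proves the first bound in Eq. (7), and the second is trivial if $G<2\tau$.

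Otherwise, take the largest $b$ with $2^{b+1}\tau\le G$. Then $2^b>G/(4\tau)$ and $b\le n/4-1$. We use the table lookup of Ref. [20], with $b$ address qudits $w_i\in\{0,1\}$, flags $f_0=1$ and $f_1=\dots=f_b=0$, and at least $n/2$ output qudits. At level $i$:

1. Add $f_{i-1}w_i$ to $f_i$ and recurse for $w_i=1$.
2. Replace $f_i$ by $f_{i-1}-f_i$ and recurse for $w_i=0$.
3. Undo both changes of $f_i$.

At each leaf, add $f_b$ times a row of the table to the output, which is a Clifford operation. The circuit uses $2(2^b-1)$ product gates, and so at most $G$ diagonal gates. Different tables give different unitaries. There are therefore at least $d^{2^bn/2-2n}$ classes, which proves the second bound.

Finally, suitable gate sets exist in every dimension. The product gate is Clifford equivalent to the phase $\chi(uvw)=e^{2\pi if(u,v,w)}$ with $f$ rational. Expand $f$ in characters and group the terms by the submodule of $R^3$ that their label generates. Each group depends on a single linear form. It is rational, because it is invariant under Galois conjugation. Each linear form is a multiple of a row of an invertible matrix $A$. Conjugation by $M(A)$ thus turns each group into one single-qudit diagonal gate whose entries are roots of unity, and $\tau\le d^3$.

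## Appendix F: The perimeter law

### 1. Single-site patterns satisfy condition (b)

Suppose each gate controls one site, and $\mathcal U E_{\rm in}\propto E_{\rm out}\mathcal V$ for fixed isometries $E_{\rm in},E_{\rm out}$. Here $\mathcal U$ is the unitary of the pattern and $\mathcal V$ that of the array. Set all gates except $g$ and its successor $g'$ to the identity, and let $\mathcal U_0$ be the pattern in which these two are the identity as well.

Pull the changes of basis at the two sites back to the input, and call them $O_g$ and $O_{g'}$. Changing one gate at a time gives $O_gE_{\rm in}\propto E_{\rm in}g$ and $O_{g'}E_{\rm in}\propto E_{\rm in}g'$.

A diagonal gate in row $j'$, pulled back through $s$ columns, commutes with the diagonal gates in all rows with $|j-j'|\ge s$. If (b) fails, then either $O_g$ and $O_{g'}$ commute or the site of $g'$ comes first. In both cases $\mathcal U=\mathcal U_0O_gO_{g'}$, and therefore $g'g\propto gg'$. This is false when the two gates are $S_1$ and $X(1)$.

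### 2. Reading the lattice sideways

Number the columns $0,\dots,L-1$. Let $\phi(j,t)=j+f(t)$, where each increment $f(t+1)-f(t)$ is $\pm(1-1/L)$.

Consider an input $Z(w)|+\rangle^{\otimes N}$ and an output $\langle u|$. The amplitude of Eq. (2) is $d^{-N(L+1)/2}$ times a sum over one variable $u_{j,t}$ per site. The summand has a factor $\chi(u_{j,t}u_{j',t'})$ for each edge and a phase for each site. The data $w$ and $u$ only change the phases in the first and last column.

Regard each column as a wire that carries $u_{j,t}$ during the time interval $\phi(j,t)\pm\frac12$. Then:

- The phase of a site is a diagonal gate at time $\phi(j,t)$.
- A horizontal edge is a $CZ$ gate at the mean time of its two ends. This time lies in both intervals, because $|f(t+1)-f(t)|<1$.
- A vertical edge is $\sqrt d\,H$ at time $\phi(j,t)+\frac12$.
- A missing vertical edge is the all-ones matrix, which has norm $d$.

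Each wire starts and ends in $\sqrt d\,|+\rangle$. Collecting the powers of $d$ gives

$$
\langle u|\,\mathcal U\,Z(w)|+\rangle^{\otimes N}=d^{(L-N+\mu)/2}\,\langle+|^{\otimes L}\,\widetilde{\mathcal U}\,|+\rangle^{\otimes L}. \tag{F1}
$$

Here $\widetilde{\mathcal U}$ is a product of contractions in which the site gates occur in order of increasing $\phi$.

### 3. Gates in the wrong order

A *turn* consists of four gates $g_1,g_2,g_3,g_4$ on one qudit, in this order, with the following properties. The gates $g_1,g_4$ are diagonal and $g_2,g_3$ are $X$-diagonal. The gate $g_2$ directly follows $g_1$, and $f$ increases throughout the columns that these two span. The gate $g_4$ directly follows $g_3$, and $f$ decreases throughout their columns. We show that $q$ turns that do not overlap in the array must satisfy

$$
q\le 2L+3N+2\mu+4. \tag{F2}
$$

By (b), any site of $\Gamma_{g_1}$ and any site of $\Gamma_{g_2}$ differ by $\Delta\phi=\Delta j+(1-1/L)\Delta t\ge1-\Delta t/L>0$. So $\phi$ is larger on $\Gamma_{g_2}$ than on $\Gamma_{g_1}$. Likewise, it is larger on $\Gamma_{g_3}$ than on $\Gamma_{g_4}$. Let $g_*$ be whichever of $g_2,g_3$ has the larger minimum of $\phi$. In the sideways order, all of $\Gamma_{g_*}$ then comes after all of $\Gamma_{g_1}\cup\Gamma_{g_4}$.

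In turn $i$, set $g_1=S_{a_i}$, $g_*=X(h_i)$ and $g_4=S_{a_i}^\dagger$. Set all other gates of the array to the identity. Since $S_a^\dagger X(h)S_a\propto X(h)Z(-ah)$, the $X$-basis outcomes of the array sum to $-a\cdot h$.

Let $E_y$ be the effect of the output measurement for which this sum is $y$. The operator $O=\sum_y\chi(y)E_y$ has norm at most one. For the input state $|\psi\rangle$ and uniform $a,h\in R^q$, condition (c) gives

$$
\Big|\mathbb E_{a,h}\ \chi(a\cdot h)\,\langle\psi|\mathcal U^\dagger O\,\mathcal U|\psi\rangle\Big|\ \ge\ \tfrac23-\tfrac13=\tfrac13 . \tag{F3}
$$

Expand $|\psi\rangle$ in the $X$ basis and $O$ in matrix units. The absolute values of the coefficients in Eq. (F3) sum to at most $d^{N}d^{3N/2}$. By Eq. (F1), each term is $d^{L-N+\mu}$ times a matrix element $\mathcal M(a,h)$ of $\widetilde{\mathcal U}\otimes\widetilde{\mathcal U}'^{\,*}$. The prime marks different boundary data, and the star denotes complex conjugation. With both copies run in parallel, this is a product of contractions in which every use of $a_i$ precedes every use of $h_i$.

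Now add one register in $|+\rangle$ for each turn. Let it control the gates that depend on $a_i$, then apply $H$ to it, then let it control the gates that depend on $h_i$, and finally project it onto $|+\rangle$. The enlarged circuit is still a contraction, and its amplitude is

$$
d^{-3q/2}\sum_{a,h}\chi(a\cdot h)\,\mathcal M(a,h).
$$

Hence $|\mathbb E_{a,h}\,\chi(a\cdot h)\mathcal M(a,h)|\le d^{-q/2}$. Inserting this into Eq. (F3) yields $1/3\le d^{L+\mu+3N/2-q/2}$, which proves Eq. (F2).

### 4. Choosing the zigzag

For a layered pattern, let $f$ increase across layers $1,2$ and decrease across layers $4,5$ of each group of six layers. This gives $q=n\lfloor\ell/6\rfloor$ turns and proves Eq. (8).

For a general pattern, consider on each qudit the triples of gates in layers $4i+1$, $4i+2$ and $4i+3$. There are at least $n\lfloor\ell/4\rfloor$ triples. By (b), the triples of one qudit span disjoint ranges of columns. At most $L/n$ per qudit, and so at most $L$ in total, span more than $n$ columns. Sort the rest into at most $\log_22n$ classes, according to whether their width lies in $(2^{s-1},2^s]$.

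Take a class with $\Omega_s$ triples, and cut the columns into intervals of length $2^{s+1}$ with a random offset. Each triple lies inside one interval with probability at least $1/2$. An interval holds at most three triples of the class from the same qudit. So for some offset, at least $\Omega_s/6$ pairs of a qudit and an interval contain a triple.

On each qudit, group these intervals into consecutive pairs. This gives at least $(\Omega_s/6-n)/2$ pairs in total. Choose the sign of the slope of $f$ on each interval independently at random. A pair has an increasing and then a decreasing slope with probability $1/4$, and in that case it yields a turn. Some choice therefore gives $q\ge(\Omega_s/6-n)/8$ turns that do not overlap.

Summing over the classes and using Eq. (F2), we obtain

$$
n\lfloor\ell/4\rfloor\le L+\big[48(2L+3N+2\mu+4)+6n\big]\log_22n .
$$

This proves the second part of Result 3.

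## Appendix G: Measurement patterns on the brickwork unit

The symplectic matrix of $HS_\lambda$ is $\left(\begin{smallmatrix}-\lambda&-1\\1&0\end{smallmatrix}\right)$. Hence $(HS_1)^3\simeq I$ and $(HS_{-1})^3\simeq M(-1)$. We treat these known Pauli operators as by-products.

Three measurements with gates $S_{\pm1}D'$, $S_{\pm1}$ and $DS_{\pm1}$ then implement $HDH^\dagger M(\pm1)D'$ for any diagonal $D,D'$. Three unrotated measurements implement $H^3=M(-1)H$. Idle rows use $(HS_1)^6\simeq I$.

Let the first three columns implement $M(-1)A_1\otimes A_2$, and the last three $M(-1)\otimes HDH^\dagger$. Conjugating $CZ$ by $M(-1)$ on one qudit inverts it, so the unit implements

$$
CZ\,(I\otimes HDH^\dagger)\,CZ^{-1}\,(A_1\otimes A_2).
$$

With $D=A_2=I$, we can take $A_1$ to be any diagonal gate or $H$. Exchanging the rows gives the same gates on the other qudit.

For the entangling gate, take $D=S_1$. Let $u$ be the basis label of the first qudit, and define the observable $x$ of the second by $X(-a)=\chi(ax)$. Conjugation by $CZ$ maps $x$ to $x-u$, so by Eq. (1)

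$$
CZ\,(I\otimes HS_1H^\dagger)\,CZ^{-1}=\sigma_1(x-u)=\sigma_1(x)\,\sigma_1(-u)\,\chi(-xu).
$$

The choices $A_1=\mathrm{diag}(\sigma_1(-u)^{-1})$ and $A_2=HS_1^\dagger H^\dagger$ cancel the first two factors. What remains is $\chi(-xu)=\sum_u|u\rangle\langle u|\otimes X(u)$, the controlled-$X$ gate.
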